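\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\sumpm}{\sideset{}{^\pm}\sum}

\title{Enumeration of tight irreducible maps with one parameter per face}
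\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bouttier, Guitter and Manet found an explicit polynomial counting planar bipartite tight $2b$-irreducible maps with prescribed face degrees. We extend their formula to non-uniform irreducibility constraints: each face carries its own charge, and the lower bound on the length of a cycle depends linearly on the charges it encloses. When the charges satisfy a balance condition of Gauss--Bonnet type, we obtain a closed formula in every genus and for face degrees of any parity. It is a single polynomial in the degrees, the charges and $b$. For the proof, we cut a tight map along the region where the constraints are most violated. This gives a formula for real charges, as a sum over stable graphs, which we evaluate by moving charge from one face to another.
\end{abstract}

\tableofcontents

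\section{Introduction}
\label{sec:intro}

Counting maps with $n$ labeled faces of given degrees is a problem which goes back to Tutte~\cite{Tutte62}. The answer has a simple structure for \emph{tight} maps, those with no vertex of degree $1$. Norbury~\cite{Nor10,Nor13} proved that their number in genus $g$ is a polynomial of degree $6g-6+2n$ in the face degrees, once the parities of these are fixed. Bouttier, Guitter and Miermont~\cite{BGMi} made these polynomials explicit for $g=0$.

A planar map is \emph{$2b$-irreducible} if it has no cycle shorter than $2b$ and all its cycles of length $2b$ bound faces. For even face degrees, Budd~\cite{Budd} showed that polynomiality survives this constraint, imposed in higher genus on the universal cover, and that the dependence on $b$ is polynomial too. Bouttier, Guitter and Manet~\cite[Theorem~1.1]{BGM} then derived bijectively an explicit formula in the planar case. The same parameter $b$ appears in that formula $n+1$ times: in one factor for each face, and in a factor which accounts for the way the faces are assembled.

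The starting point of this paper is that these $n+1$ occurrences may be varied independently, subject to one linear relation, and that the formula keeps counting maps. The bipartiteness assumption then becomes unnecessary, and the formula has an analogue in every genus.

Consider a map of genus $g$ with $n$ labeled faces, where face $i$ has degree $2m_i$ with $m_i\in\frac12\Z_{>0}$. A \emph{region} is a set $R$ of faces, edges and vertices whose union is open. We denote by $\chi(R)$ its Euler characteristic, and by $|\partial R|$ the number of sides of faces of $R$ which lie on an edge not in $R$. Given a real number $b$ and real \emph{charges} $\ba=(a_1,\ldots,a_n)$, we call the map \emph{$(b;\ba)$-irreducible} if every region satisfies
\begin{equation}
  \label{eq:irr}
  \tfrac12|\partial R| \geq b\,\chi(R)+\sum_{\text{faces } i\in R}(a_i-b),
\end{equation}
with strict inequality whenever $R$ contains an edge. Let $\cN_{g,n}^{(b;\ba)}(2m_1,\ldots,2m_n)$ be the number of tight $(b;\ba)$-irreducible maps. Constraints of this kind were introduced in the planar case by Bernardi and Fusy~\cite{BF}: up to conventions on strictness and on the total charge, \eqref{eq:irr} is their $\sigma$-girth condition with charge $2b$ on vertices, $-2b$ on edges and $2a_i$ on faces. They encode charged maps by weighted trees, and deduce generating functions for the charges which describe girth constraints on plane and annular maps.

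We say that the parameters are \emph{balanced} if
\begin{equation}
  \label{eq:balanced}
  b\in\Z,\qquad m_i-a_i\in\Z\ \text{ for all } i,\qquad a_1+\cdots+a_n=(2g-2+n)\,b-1 .
\end{equation}
We say that they are \emph{admissible} if moreover either $b\geq1$ and $|a_i|\leq m_i$ for all $i$, or $b=0$ and $-m_i\leq a_i<m_i$ for all $i$. Following~\cite{Budd,BGM}, set
\begin{gather}
  \label{eq:q}
  q_k^{(a)}(m):=\binom{m+a}{k}\binom{m-a-1+k}{k}=\frac1{(k!)^2}\prod_{i=0}^{k-1}\left(m^2-(a-i)^2\right),\\
  \label{eq:IJ}
  I(a,m;u):=\sum_{k\geq0}q^{(a)}_k(m)\,u^k,\qquad
  J(b;u):=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\binom{b-1}{j-1}\binom{b}{j-1}u^j,
\end{gather}
and $\alpha^{(b)}_{k,n}:=[u^{n-k}]\left(u/J(b;u)\right)^{n+1}$. In the planar case our result reads as follows.

\begin{thm}
  \label{thm:planar}
  For $g=0$, $n\geq3$ and all admissible parameters, we have
  \begin{equation}
    \label{eq:planar}
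    \cN_{0,n}^{(b;\ba)}(2m_1,\ldots,2m_n)=(n-3)!\sum_{k_1,\ldots,k_n\geq0}
    q^{(a_1)}_{k_1}(m_1)\cdots q^{(a_n)}_{k_n}(m_n)\,\alpha^{(b)}_{k_1+\cdots+k_n,n-3}.
  \end{equation}
\end{thm}

The formula of~\cite{BGM} is the case $\ba=(-b-1,b,\ldots,b)$. Indeed, \eqref{eq:irr} then amounts to $2b$-irreducibility (Appendix~\ref{app:compat}), admissibility becomes their assumption $m_1\geq b+1$, $m_2,\ldots,m_n\geq b$, and $q_k^{(-b-1)}$ is the polynomial $p_k^{(b)}$ which they attach to the first face.

To state the result in arbitrary genus, we need the series
\begin{equation}
  \label{eq:E}
  E_N:=\frac1{\eta_1\cdots\eta_N}\sum_{\sigma\in\mathfrak S_N}
  \frac{\exp\left(\frac\hbar2\sum_{p<q}(\xi_{\sigma(p)}\eta_{\sigma(q)}-\xi_{\sigma(q)}\eta_{\sigma(p)})\right)}
  {\prod_{p=1}^{N-1}\hbar\left(\xi_{\sigma(p)}/\eta_{\sigma(p)}-\xi_{\sigma(p+1)}/\eta_{\sigma(p+1)}\right)} .
\end{equation}
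It comes from the work of Buryak, Shadrin, Spitz and Zvonkine on double ramification cycles~\cite[Theorem~2]{BSSZ}, and the symmetric form above is from~\cite[Proposition~3.1]{AHS}. For $2g-2+N>0$, the quantity
\begin{equation}
  \label{eq:K}
  K_{g,N}:=[\hbar^{2g}]\,\frac{E_N}{\eta_1+\cdots+\eta_N}\,\bigg|_{\xi_1=-\xi_2-\cdots-\xi_N}
\end{equation}
is a polynomial (Lemma~\ref{lem:kernel}). For instance $K_{0,N}=(\eta_1+\cdots+\eta_N)^{N-3}$ and $K_{1,2}=\xi_2^2(\eta_1+\eta_2)/24$. Given a polynomial $K$ and functions $F_1,\ldots,F_N$ of $(x,y)$, we write $K(F_1,\ldots,F_N)$ for the function obtained by replacing each monomial $\prod_i\xi_i^{j_i}\eta_i^{k_i}$ with $\prod_i\partial_x^{j_i}\partial_y^{k_i}F_i$. Our main result is the following.

\begin{thm}
  \label{thm:main}
  Let $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and set
  \begin{equation}
    \label{eq:Psi}
    \Psi_i:=x^{-2a_i-1}I(a_i,m_i;xy-1),\qquad \Psi_0:=y-1-x^{-2b-1}J(b;xy-1).
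  \end{equation}
  For all admissible parameters, we have
  \begin{equation}
    \label{eq:main}
    \cN_{g,n}^{(b;\ba)}(2m_1,\ldots,2m_n)=\sum_{r=0}^{6g-3+n}\frac1{r!}\,
    K_{g,n+r}(\Psi_1,\ldots,\Psi_n,\underbrace{\Psi_0,\ldots,\Psi_0}_{r\text{ times}})\Big|_{x=y=1}.
  \end{equation}
  On the hyperplane $\sum_ia_i=(2g-2+n)b-1$, this is a polynomial in $b$, the $a_i$ and the $m_i$, of total degree $6g-6+2n$. It is even in each $m_i$ and symmetric in the pairs $(m_i,a_i)$.
\end{thm}

Let us make a few comments. First, the same polynomial serves for all parities of the degrees, unlike in Norbury's theorem. Note that a face of odd degree carries a half-integer charge. Second, for $b\geq1$ the theorem covers all balanced parameters of interest, as there is no map to count unless $|a_i|\leq m_i$ (Remark~\ref{rem:range}). Third, the case $b=0$, $\ba=(-1,0,\ldots,0)$ gives a closed formula for Norbury's polynomials with even degrees. The uniform choice $a_i=b$ is not balanced in positive genus, where Budd's polynomials form a different family. Finally, for real parameters which are not balanced we do not have a formula as compact as~\eqref{eq:main}, but Proposition~\ref{prop:graph} still expresses $\cN^{(b;\ba)}_{g,n}$ as an explicit finite sum of products of Norbury's numbers.

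\paragraph{Outline.}
Section~\ref{sec:dec} contains the combinatorial part of the proof. We introduce dense maps in Section~\ref{sec:excess}, and show in Section~\ref{sec:core} that each tight map arises in a unique way by gluing a dense map into an irreducible one. Inverting this relation in Section~\ref{sec:graphs} gives a sum over stable graphs.

This sum is evaluated in Section~\ref{sec:enum}. We prove in Section~\ref{sec:poly} that it is polynomial on each parity class, and in Section~\ref{sec:rel} that it obeys two relations, which govern its dependence on $\ba$ and on $b$. After collecting the properties of $K_{g,N}$ in Section~\ref{sec:kernel}, we check in Section~\ref{sec:closed} that the right-hand side of~\eqref{eq:main} obeys the same relations. Section~\ref{sec:final} completes the proofs and discusses particular cases, and Section~\ref{sec:conc} lists some questions. The initial condition is computed in Appendix~\ref{app:base}, and Appendix~\ref{app:compat} makes the link with $2b$-irreducibility.

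\paragraph{Basic definitions.}
A \emph{map} of genus $g$ is a connected multigraph cellularly embedded in the closed oriented surface of genus $g$. Its \emph{cells} are its vertices, edges and faces. A set of cells is thus a region if it contains the edges incident to each of its vertices and the faces incident to each of its edges. The complement of a region is a \emph{subcomplex}. Maps are counted with weight $1/|\Aut|$, which equals $1$ for planar maps with at least three labeled faces. A pair $(g,n)$ is \emph{stable} if $2g-2+n>0$. We denote unit vectors by $\be_i$.

For stable $(g,n)$, let $N_{g,n}(\bm)$ be the number of all tight maps of genus $g$ with labeled faces of degrees $2m_1,\ldots,2m_n$. It vanishes unless $\sum_im_i\in\Z$. We use two results of Norbury. On each class of $(\frac12\Z)^n$ modulo $\Z^n$ with $\sum_im_i\in\Z$, it is given by a polynomial of degree $6g-6+2n$, even in each variable~\cite{Nor10}. These polynomials also define $N_{g,n}$ when some $m_i$ vanish, and they satisfy the dilaton equation~\cite[Theorem~4]{Nor13}
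\begin{equation}
  \label{eq:Ndil}
  N_{g,n+1}(\bm,1)-N_{g,n+1}(\bm,0)=(2g-2+n)\,N_{g,n}(\bm).
\end{equation}

\section{Decomposition of tight maps}
\label{sec:dec}

In this section, unless stated otherwise, $b$ and the $a_i$ are real, with $b>0$ and $|a_i|\leq m_i$.

\subsection{Excess and dense maps}
\label{sec:excess}

The \emph{excess} of a set $X$ of cells, with $e(X)$ edges and $v(X)$ vertices, is
\begin{equation}
  \label{eq:excess}
  \delta(X):=\sum_{\text{faces } i\in X}(m_i-a_i)+(b-1)\,e(X)-b\,v(X).
\end{equation}
For a region we have $|\partial R|=\sum_{i\in R}2m_i-2e(R)$, so $\delta(R)$ is the difference between the two sides of~\eqref{eq:irr}. Hence a map is irreducible if and only if all its regions have non-negative excess, and those containing an edge have positive excess. Unions and intersections of regions are regions, and
\begin{equation}
  \label{eq:modular}
  \delta(R\cup R')+\delta(R\cap R')=\delta(R)+\delta(R').
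\end{equation}
Identities of this type are a standard tool for girth constraints, see e.g.~\cite{FL}.

\begin{Def}
  A \emph{piece} is a possibly empty disjoint union of maps, each having all its vertices of degree at least $2$ and some vertex of degree at least $3$. Its faces are of three kinds:
  \begin{itemize}
  \item \emph{labeled faces}, with distinct labels $i\in\{1,\ldots,n\}$, degree $2m_i$ and charge $a_i$;
  \item \emph{inlets}, unlabeled, with an arbitrary degree $2m$ and charge $m$;
  \item \emph{outlets}, unlabeled, with an arbitrary degree $2m$ and charge $-m$.
  \end{itemize}
  We say that $M$ is \emph{dense} if $\delta(R)\geq\delta(M)$ for each of its regions $R$. Equivalently, each of its subcomplexes has non-positive excess.
\end{Def}

The contribution of a face to~\eqref{eq:excess} lies between $0$, attained by inlets, and its degree, attained by outlets. The \emph{rank} of a piece is $k(M):=e(M)-v(M)$. A component of genus $g'$ with $n'$ faces has rank $2g'-2+n'\geq1$, and
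\begin{equation}
  \label{eq:total}
  \delta(M)=b\,k(M)-(\text{total charge of } M).
\end{equation}
In particular, for balanced parameters the maps to be counted have excess $1$.

\begin{lem}
  \label{lem:outlets}
  In a dense piece, the contours of the outlets are simple and pairwise disjoint.
\end{lem}

\begin{proof}
  Let $X$ be the closure of the union of the outlets and $\ell$ their total degree. Then
  \[
    \delta(X)=\big(\ell-e(X)\big)+b\,\big(e(X)-v(X)\big).
  \]
  The first term is non-negative. So is the second: as there is no leaf, each vertex of $X$ is incident to at least two half-edges of $X$. Since $\delta(X)\leq0$ we get $v(X)=\ell$, so the $\ell$ corners of the outlets lie at distinct vertices.
\end{proof}

\begin{rem}
  \label{rem:range}
  For balanced parameters with $b\geq1$, the existence of a tight irreducible map forces $|a_i|\leq m_i$. The region reduced to face $i$ gives $a_i\leq m_i$. If $X$ is the closure of that face, the above computation gives $\delta(X)\geq -m_i-a_i+b(e(X)-v(X))$. If $X$ misses an edge, then $\delta(X)\leq 0$. Otherwise $\delta(X)\leq1$ and $e(X)-v(X)\geq1$. In both cases $a_i\geq-m_i$.
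\end{rem}

\subsection{Cutting along the core}
\label{sec:core}

Let $M_-$ be a dense piece and $M_+$ a piece sharing no label with it. A \emph{gluing} of $M_-$ into $M_+$ consists of a partial matching between outlets of $M_-$ and inlets of $M_+$ with equal degrees and, for each matched pair of degree $\ell$, one of the $\ell$ orientation-reversing identifications of the two contours. By Lemma~\ref{lem:outlets}, removing the matched outlets from $M_-$ leaves a surface bounded by disjoint polygons. Substituting it for the matched inlets of $M_+$ produces a piece $M$. The cells of $M$ are those of $M_+$ other than the matched inlets, together with those of $M_-$ outside the closures of the matched outlets. The latter cells form a region of $M$, which we call the \emph{glued region}.

\begin{prop}
  \label{prop:dec}
  Gluing is a bijection from the set of triples made of a dense piece $M_-$, an irreducible piece $M_+$ and a gluing of $M_-$ into $M_+$, to the set of all pieces, both taken up to isomorphism. It preserves automorphism groups.
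\end{prop}

\begin{proof}
  Call \emph{core} of a piece $M$ a region $R$ such that
  \begin{itemize}
  \item[(i)] each face of $R$ is incident to an edge of $R$;
  \item[(ii)] each region $R'$ has $\delta(R')\geq\delta(R)$, strictly if $R'$ has an edge outside $R$.
  \end{itemize}
  By~\eqref{eq:modular}, there is a largest region of minimal excess. Removing from it the faces which violate (i) does not increase its excess, and gives a core. The core is unique: (ii) determines its edges, (i) determines its faces, and since $b>0$ its vertices are exactly those having all their edges in it. By~\eqref{eq:modular} again, (ii) holds as soon as it holds for all $R'\supset R$ and all $R'\subset R$.

  Suppose that $M$ results from a gluing with glued region $R$. For the moment, assume only that $M_\pm$ are unions of maps and that the matched outlets have simple disjoint contours. We claim that (ii) holds if and only if $M_+$ is irreducible and $M_-$ is dense.

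  Adding the matched inlets to a region of $M_+$ changes neither its excess nor its edges. The regions of $M_+$ which contain these inlets correspond to the regions $R'\supset R$ of $M$, and have excess $\delta(R')-\delta(R)$. So $M_+$ is irreducible if and only if (ii) holds for $R'\supset R$. Next, the closure of a matched outlet has excess $0$, so $\delta(M_-)=\delta(R)$. If a region of $M_-$ meets the closure of a matched outlet of degree $\ell$, the intersection consists of the outlet, $e$ edges and $v$ vertices with $v\leq e\leq\ell$. Its excess $(\ell-e)+b(e-v)$ is non-negative. It is therefore enough to test density on regions contained in $R$, so $M_-$ is dense if and only if (ii) holds for $R'\subset R$. This proves the claim.

  Moreover, a face of $R$ violates (i) exactly when its component in $M_-$ is a cycle separating it from a matched outlet. Thus, for a triple as in the statement, the glued region is the core of $M$.

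  Conversely, let $M$ be a piece with core $R$. Take the faces of $R$ as polygons and glue them along the edges of $R$ only. We get a compact surface with interior $R$. Cap each of its boundary components with a new outlet to obtain $M_-$. To obtain $M_+$, replace this surface in $M$ by one new inlet for each boundary component. Then $M$ results from a gluing of $M_-$ into $M_+$, and this is the only one with glued region $R$. By the claim, $M_-$ is dense and $M_+$ is irreducible.

  It remains to see that $M_\pm$ are pieces. The vertices of $M_-$ have degree at least $2$, and by (i) no component of $M_-$ is a cycle. Each vertex of $M_+$ has an incident edge. A leaf of $M_+$ would lie on a new inlet, and with its edge and that inlet it would form a region of excess $-1$. A component of $M_+$ reduced to a cycle of length $\ell$ would have a new inlet as one of its two faces, hence excess at most $0+\ell-\ell=0$. Both contradict irreducibility.

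  The two constructions are mutually inverse and involve no choice, so they identify the automorphism groups.
\end{proof}

\subsection{Stable graph formulation}
\label{sec:graphs}

Let $\Gamma$ be a multigraph with non-empty vertex set $V$ and edge set $\cE$, and let $\mu\in(\frac12\Z_{>0})^{\cE}$ and $s\in\mathbb R^V$. For $W\subset V$, denote by $\partial W$ the set of edges between $W$ and its complement $W^c$, and by $\mu(\partial W)$ and $s(W)$ the sums of $\mu$ over $\partial W$ and of $s$ over $W$. A \emph{chain} is a sequence $\varnothing=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_L=V$ such that no edge has both ends in the same block $W_j\setminus W_{j-1}$. It is \emph{$s$-violating} if $\mu(\partial W_j)\leq s(W_j)$ for $0<j<L$. We set
\begin{equation}
  \label{eq:c}
  c_\Gamma(\mu;s):=\sum_{s\text{-violating chains}}(-1)^{L-1}.
\end{equation}
Each edge lies in some $\partial W_j$, so for fixed $s$ this vanishes for all but finitely many $\mu$.

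A \emph{stable graph} of type $(g,n)$ is a connected multigraph with $n$ labeled legs and a genus $g_v\geq0$ at each vertex, such that the numbers $k_v:=2g_v-2+n_v$ are positive and add up to $2g-2+n$. Here $n_v$ counts the legs and half-edges at $v$. We write $N_v$ for $N_{g_v,n_v}$ evaluated at the $m_i$ of these legs and the $\mu_e$ of these half-edges. Define
\begin{equation}
  \label{eq:F}
  \cF_{g,n}(\bm;\ba;b):=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_\mu c_\Gamma(\mu;s)\prod_{e\in\cE}2\mu_e\prod_{v\in V}N_v,
  \qquad s_v:=\sum_{\text{legs } i\text{ at } v}a_i-b\,k_v,
\end{equation}
where $\Gamma$ runs over the finitely many stable graphs of type $(g,n)$.

\begin{prop}
  \label{prop:graph}
  We have $\cN^{(b;\ba)}_{g,n}(2m_1,\ldots,2m_n)=\cF_{g,n}(\bm;\ba;b)$ for all real $b>0$ and $|a_i|\leq m_i$ with $\sum_ia_i<(2g-2+n)b$. The same holds for admissible parameters with $b=0$.
\end{prop}

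When $\sum_ia_i\geq(2g-2+n)b$ there is no irreducible map, by~\eqref{eq:total}. The proof below is a Wiener--Hopf type inversion, similar to the resolution of the Harder--Narasimhan recursion in~\cite{Reineke}.

\begin{proof}
  The \emph{shape} of a piece is its underlying surface, with one marked disk per face recording its label, or its kind and degree, up to homeomorphism. It determines the rank and the excess. For two shapes $\sigma,\tau$, let $\sigma\star\tau$ be the sum, over all partial matchings between outlets of $\sigma$ and inlets of $\tau$ with equal degrees, of the shape obtained by gluing along the matched disks, weighted by the product of the degrees of the matched pairs. We set $\sigma\star\tau=0$ if a label is repeated, and we allow components without marked disks. This product is associative, its unit $1$ is the empty shape, and rank and excess are additive.

  Let $Z$, $Z_-$ and $Z_+$ be the formal sums of the shapes of all pieces, dense pieces and irreducible pieces, with weights $1/|\Aut|$. Proposition~\ref{prop:dec} says that
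  \[
    Z=Z_-\star Z_+.
  \]
  Denote by $[\,\cdot\,]_-$ and $[\,\cdot\,]_+$ the projections on shapes of excess $\leq0$ and $>0$. We have $Z_-=[Z_-]_-$ and $Z_+=1+[Z_+]_+$.

  In a product of formal sums where all factors but the last have non-positive excess, each coefficient is a finite sum. Indeed, the resulting shape bounds the ranks and the inlets of the first factor. By~\eqref{eq:total} this bounds the outlets of the first factor, hence the inlets of the second, and so on. Thus $C:=\sum_{j\geq0}(1-Z_-)^{\star j}$ is well defined, $C=[C]_-$ and $C\star Z=Z_+$. With $T:=Z-1$, the two projections of the last identity read $C=1-[C\star T]_-$ and $Z_+=1+[C\star T]_+$. By iteration,
  \begin{equation}
    \label{eq:WH}
    Z_+=1+\sum_{L\geq1}(-1)^{L-1}\Big[\big[\cdots[[T]_-\star T]_-\cdots\big]_-\star T\Big]_+,
  \end{equation}
  with $L$ factors $T$ in the $L$-th term.

  Extract the coefficient of the connected shape of genus $g$ whose only faces are $1,\ldots,n$. It has positive excess by assumption. A contribution to the $L$-th term is a sequence of $L$ non-empty pieces with all inlets and outlets matched, each outlet to an inlet of a later piece. Their components and the matched pairs are the vertices and edges of a stable graph $\Gamma$. Let $2\mu_e$ be the degree of the pair $e$, and $W_j$ the set of components of the first $j$ pieces. Then $(W_j)$ is a chain, and it tells which end of each edge is the outlet. By~\eqref{eq:total}, the shape made of the first $j$ pieces has excess $\mu(\partial W_j)-s(W_j)$. The projections in~\eqref{eq:WH} therefore select the $s$-violating chains. Summing over the map placed at each vertex gives~\eqref{eq:F}.

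  For $b=0$, replace $b$ by $\varepsilon^2$ and each $a_i$ by $a_i+\varepsilon$, with $\varepsilon>0$ small. The excess of each non-empty region decreases slightly, and single faces keep a positive excess, so the irreducible maps are the same. Likewise $s(W)$ increases slightly if $W$ carries a leg. If a proper non-empty $W$ carries no leg, then $s(W)\leq0<\mu(\partial W)$ before and after the change. So the violating chains are the same too.
\end{proof}

\section{Enumeration}
\label{sec:enum}

We now study $\cF_{g,n}$ for all balanced parameters, admissible or not, and we allow $m_i=0$.

\subsection{Polynomiality}
\label{sec:poly}

Let $\Gamma$ be a multigraph, not necessarily connected. Call $(\mu,s)$ \emph{integral} if $\mu(\partial\{v\})-s_v\in\Z$ for all $v$. Then $\mu(\partial W)-s(W)\in\Z$ for all $W$. For balanced parameters, each non-zero term of~\eqref{eq:F} is integral, because of the factors $N_v$, and has $s(V)=-1$. Let $\Gamma[W]$ be the subgraph induced on $W$, and $\mu^W_v$ the sum of $\mu$ over the edges of $\partial W$ incident to $v$. The following lemma describes the effect of moving one unit of charge.

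\begin{lem}
  \label{lem:move}
  Let $(\mu,s)$ be integral with $s(V)=0$, and let $u\neq v$ be vertices. Then
  \begin{multline}
    \label{eq:move}
    c_\Gamma(\mu;s-\be_u)-c_\Gamma(\mu;s-\be_v)\\
    =\sum_{\substack{W\ni u\\ W\not\ni v}}\ \sum_{\substack{\theta=\pm1\\ \theta\mu(\partial W)=s(W)}}
    \theta\;c_{\Gamma[W]}(\mu;s-\theta\mu^W-\be_u)\;c_{\Gamma[W^c]}(\mu;s+\theta\mu^W-\be_v).
  \end{multline}
  In each factor on the right, the arguments are integral with total charge $-1$.
\end{lem}

\begin{proof}
  An $(s-\be_v)$-violating chain fails to be $(s-\be_u)$-violating exactly when it has a member $W$ with $u\in W$, $v\notin W$ and $\mu(\partial W)=s(W)$. Cut it at the first such $W$. The members $U\subsetneq W$ are subject to $\mu(\partial U)\leq (s-\be_u)(U)$, so they form an arbitrary $(s-\mu^W-\be_u)$-violating chain of $\Gamma[W]$. The later members $W\sqcup U$ are subject to $\mu(\partial(W\sqcup U))\leq (s-\be_v)(W\sqcup U)$. Subtracting $\mu(\partial W)=s(W)$, we see that the sets $U$ form an arbitrary $(s+\mu^W-\be_v)$-violating chain of $\Gamma[W^c]$. The sign of the whole chain is minus the product of the two signs, and we obtain the terms $\theta=1$. Exchanging $u$ with $v$ and $W$ with $W^c$ gives the terms $\theta=-1$.
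\end{proof}

\begin{lem}
  \label{lem:disc}
  If $\Gamma$ is disconnected and $(\mu,s)$ is integral with $s(V)=-1$, then $c_\Gamma(\mu;s)=0$.
\end{lem}

\begin{proof}
  We use induction on $|V|$. In~\eqref{eq:move}, the terms with $\partial W=\varnothing$ cancel in pairs. In the other terms $\Gamma[W]$ or $\Gamma[W^c]$ is disconnected. Hence $c_\Gamma(\mu;s)$ does not depend on $s$. Fix $u$ and take $s_v$ large for all $v\neq u$. The violating chains are then those having $u$ in their last block. Their signed count is the coefficient of $\prod_vt_v$ in $t_u\partial_{t_u}\log\sum_U\prod_{v\in U}t_v$, where $U$ runs over the sets of vertices spanning no edge. The sum over $U$ factorizes over the components of $\Gamma$, so this coefficient vanishes.
\end{proof}

For $h\geq1$ and $\nu=(\nu_1,\ldots,\nu_h)$, we write $\sum^\pm$ for the sum over the $\nu$ with all entries positive, plus $(-1)^{h-1}$ times the sum over the $\nu$ with all entries negative. We need the following form of Ehrhart reciprocity.

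\begin{lem}
  \label{lem:recip}
  Let $\epsilon\in\{0,\frac12\}^h$ and let $P$ be a polynomial divisible by $\nu_1\cdots\nu_h$. The sum $\sum^\pm P(\nu)$ over $\nu\in\epsilon+\Z^h$ with $\nu_1+\cdots+\nu_h=t$ is a polynomial function of $t\in\sum_c\epsilon_c+\Z$, of degree at most $\deg P+h-1$.
\end{lem}

\begin{proof}
  We may take $P=\prod_c\nu_c^{j_c}$ with $j_c\geq1$. The expansions of $(z\partial_z+\epsilon_c)^{j_c}\frac1{1-z}$ at $0$ and at $\infty$ are $\sum_{\nu_c>0}\nu_c^{j_c}z^{\nu_c-\epsilon_c}$ and $-\sum_{\nu_c<0}\nu_c^{j_c}z^{\nu_c-\epsilon_c}$. So our sums are the coefficients of the difference between the two expansions of the product of these functions. This product has a single pole, at $z=1$, of order $\deg P+h$, and we conclude by partial fractions.
\end{proof}

\begin{prop}
  \label{prop:Phi}
  Fix a class of $\mu$ modulo $\Z^{\cE}$ and a polynomial $w(\mu)$ which is odd in each variable. Let $\Phi(s):=\sum_\mu c_\Gamma(\mu;s)w(\mu)$, the sum being over that class. On the set of $s$ such that $(\mu,s)$ is integral and $s(V)=-1$, the function $\Phi$ is a polynomial of degree at most $\deg w+|\cE|$.
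\end{prop}

\begin{proof}
  We may assume that $w$ is a monomial, and use induction on $|V|$. For $|V|=1$ there is only one $s$. Otherwise, multiply~\eqref{eq:move} by $w(\mu)$ and sum over $\mu$. The sets $W$ with $\partial W=\varnothing$ contribute zero. Let $W$ have $h=|\partial W|\geq1$, and set $\nu_e=\theta\mu_e$ for $e\in\partial W$. The class of $\nu_e$ modulo $\Z$ does not depend on $\theta$. By induction, summing over the edges of $\Gamma[W]$ and $\Gamma[W^c]$ gives a polynomial in $s$ and $\nu$, the same for both values of $\theta$. Since $w$ is odd, writing it in terms of $\nu$ produces a factor $\theta^h$. Hence $W$ contributes
  \[
    \sumpm_{\nu_1+\cdots+\nu_h=s(W)}P(\nu,s),
  \]
  where $P$ is divisible by $\nu_1\cdots\nu_h$ and has degree at most $\deg w+|\cE|-h$. By Lemma~\ref{lem:recip}, $\Phi(s-\be_u)-\Phi(s-\be_v)$ is a polynomial of degree less than $\deg w+|\cE|$. The domain of $\Phi$ is a coset of the lattice generated by the $\be_u-\be_v$, and the result follows.
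\end{proof}

From now on we eliminate $a_1$ using~\eqref{eq:balanced}. Partial derivatives refer to the remaining variables $\bm,a_2,\ldots,a_n,b$.

\begin{cor}
  \label{cor:P}
  For each $\epsilon\in\{0,\frac12\}^n$ with integer sum, there is a polynomial $\cP^\epsilon_{g,n}$ which equals $\cF_{g,n}$ at all balanced parameters with $\bm\in\epsilon+\Z^n$. It has total degree at most $6g-6+2n$ and is even in each $m_i$.
\end{cor}

\begin{proof}
  Apply Proposition~\ref{prop:Phi} to each $\Gamma$ and each class of $\mu$ in~\eqref{eq:F}. The weight $\prod_e2\mu_e\prod_vN_v$ is odd in each $\mu_e$. Its total degree in $\mu$ and $\bm$ is $|\cE|+\sum_v(6g_v-6+2n_v)=6g-6+2n-|\cE|$.
\end{proof}

\subsection{Two relations}
\label{sec:rel}

The first relation will only be needed for $b=0$, and we then drop $b$ from the notation. It has the same form as the splitting formula for double ramification cycles of~\cite{BSSZ}. For a set $A$ of indices, $\ba|_A$ denotes the restriction of $\ba$ and $a_A$ the sum of its entries.

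\begin{prop}
  \label{prop:transfer}
  Let $b=0$, $\bm-\ba\in\Z^n$, $\sum_ka_k=0$ and $i\neq j$. Then
  \begin{multline}
    \label{eq:transfer}
    \cF_{g,n}(\bm;\ba-\be_i)-\cF_{g,n}(\bm;\ba-\be_j)
    =\sum_{\substack{A\sqcup B=\{1,\ldots,n\}\\ i\in A,\ j\in B}}\ \sum_{\substack{h\geq1\\ g'+g''+h-1=g}}\frac1{h!}\ \sumpm_{\nu_1+\cdots+\nu_h=a_A}\ \prod_{c=1}^h2\nu_c\\
    \times\cF_{g',|A|+h}(\bm|_A,|\nu|;\ba|_A-\be_i,-\nu)\;\cF_{g'',|B|+h}(\bm|_B,|\nu|;\ba|_B-\be_j,\nu),
  \end{multline}
  where $\nu\in(\frac12\Z)^h$, $|\nu|=(|\nu_1|,\ldots,|\nu_h|)$, and terms with an unstable factor are omitted.
\end{prop}

\begin{proof}
  In~\eqref{eq:F}, the graphs having legs $i$ and $j$ at the same vertex cancel in the difference. For the other graphs, apply Lemma~\ref{lem:move} to the vertices $u$ and $v$ carrying these legs. By Lemma~\ref{lem:disc}, we may assume that $\Gamma[W]$ and $\Gamma[W^c]$ are connected. Number the $h$ edges of $\partial W$, at the cost of a factor $1/h!$, cut them into legs, and set $\nu=\theta\mu$ on them. We get two arbitrary stable graphs, whose new legs have charges $-\nu$ and $\nu$. Finally $\theta\prod_c2\mu_c=\theta^{h-1}\prod_c2\nu_c$.
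\end{proof}

The second relation trades a variation of $b$ for an extra face.

\begin{prop}
  \label{prop:db}
  We have
  \begin{equation}
    \label{eq:db}
    \frac{\partial \cP^{\epsilon}_{g,n}}{\partial b}
    =-\frac{\partial}{\partial a_{n+1}}\Big[\cP^{(\epsilon,0)}_{g,n+1}\Big]_{m_{n+1}=0}^{m_{n+1}=1}\ \bigg|_{a_{n+1}=b},
  \end{equation}
  where the bracket denotes the difference between the two evaluations.
\end{prop}

\begin{proof}
  Fix $\bm$ and write $\cP^\epsilon_{g,n}=\sum_\Gamma\Phi_\Gamma(s)/|\Aut\Gamma|$, where $\Phi_\Gamma$ is the polynomial provided by Proposition~\ref{prop:Phi}. Let $u$ be the vertex carrying leg $1$. Decreasing $b$ by $\tau$ changes $\Phi_\Gamma(s)$ into $\Phi_\Gamma\big(s+\tau\sum_vk_v(\be_v-\be_u)\big)$.

  Consider now the bracket at $a_{n+1}=b+\tau$. A graph whose leg $n+1$ is at a vertex of type $(0,3)$ contributes zero, as $N_{0,3}$ is constant on each parity class. Any other graph is obtained by adding that leg at a vertex $v$ of a stable graph $\Gamma$ of type $(g,n)$. By~\eqref{eq:Ndil}, the bracket equals
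  \[
    \sum_\Gamma\frac1{|\Aut\Gamma|}\sum_vk_v\,\Phi_\Gamma\big(s+\tau(\be_v-\be_u)\big)
  \]
  for all integers $\tau$, hence identically. Comparing derivatives at $\tau=0$ gives~\eqref{eq:db}.
\end{proof}

\subsection{Properties of the kernels}
\label{sec:kernel}

Write $E_S$ for the series~\eqref{eq:E} in variables indexed by a finite non-empty set $S$, so that $E_{\{i\}}=1/\eta_i$. Let $\xi_A$ and $\eta_A$ denote sums over $A$, and set
\[
  \omega_{A,B}:=\xi_A\eta_B-\xi_B\eta_A,\qquad \varsigma(t):=\frac2\hbar\sinh\frac{\hbar t}2 .
\]
The next lemma contains the algebraic counterparts of known properties of double ramification cycles~\cite{BSSZ,AHS}. We prove it directly from~\eqref{eq:E}.

\begin{lem}
  \label{lem:kernel}
  For $|S|\geq2$, $E_S$ is a series in $\hbar^2$ with polynomial coefficients. For distinct $i,j\in S$, and for $k\notin S$, we have respectively
  \begin{gather}
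    \label{eq:split}
    \omega_{i,j}\,E_S=\sum_{\substack{A\sqcup B=S\\ i\in A,\ j\in B}}(\eta_iE_A)(\eta_jE_B)\,\varsigma(\omega_{A,B}),\\
    \label{eq:string}
    E_{S\cup\{k\}}\big|_{\eta_k=0}=E_S\,\frac{\varsigma(\xi_k\eta_S)}{\xi_k}.
  \end{gather}
  For stable $(g,N)$, $K_{g,N}$ is a polynomial, homogeneous of degree $2g$ in $\xi$ and of degree $2g-3+N$ in $\eta$. We have $K_{0,N}=(\eta_1+\cdots+\eta_N)^{N-3}$ and
  \begin{equation}
    \label{eq:Kdil}
    K_{g,N+1}(F_1,\ldots,F_N,y-1)\big|_{y=1}=(2g-2+N)\,K_{g,N}(F_1,\ldots,F_N)\big|_{y=1}.
  \end{equation}
\end{lem}

\begin{proof}
  We have $\omega_{i,j}=\eta_i\eta_j(\xi_i/\eta_i-\xi_j/\eta_j)$. In a term of~\eqref{eq:E} where $i$ precedes $j$, write $\xi_i/\eta_i-\xi_j/\eta_j$ as the sum of the consecutive differences between them. Each summand cancels one denominator and cuts the ordering into orderings of sets $A\ni i$ and $B\ni j$, with an extra factor $e^{\hbar\omega_{A,B}/2}/\hbar$. The terms where $j$ precedes $i$ give $-e^{-\hbar\omega_{A,B}/2}/\hbar$ in the same way. This proves~\eqref{eq:split}.

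  In particular $E_{\{i,j\}}=\varsigma(\omega_{i,j})/\omega_{i,j}$. For $|S|\geq3$, induction shows that the coefficients of $\omega_{i,j}E_S$ are polynomials for every pair $\{i,j\}$. The $\omega_{i,j}$ are pairwise coprime, so the coefficients of $E_S$ are polynomials. The parity in $\hbar$ and the degrees follow from the same induction. On the hyperplane $\xi_S=0$ we have $\omega_{A,B}=\xi_A\eta_S$, so $\eta_S$ divides the right-hand side of~\eqref{eq:split}. For $|S|\geq3$ it does not divide $\omega_{i,j}$, so $K_{g,N}$ is a polynomial. For $N\leq2$ and $g\geq1$ this is seen on the explicit expressions.

  For~\eqref{eq:string}, apply~\eqref{eq:split} to $S\cup\{k\}$ with $i=k$. At $\eta_k=0$, only the term $A=\{k\}$ survives. By induction it follows that $[\hbar^0]E_S-\eta_S^{|S|-2}$ vanishes whenever one $\eta_k$ does. Being of degree less than $|S|$, it is zero.

  Finally, we claim that
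  \begin{equation}
    \label{eq:Edil}
    \partial_{\eta_k}E_{S\cup\{k\}}\big|_{\xi_k=\eta_k=0}=(\hbar\partial_\hbar+|S|-1)\,E_S .
  \end{equation}
  Both sides vanish for $|S|=1$. Otherwise, differentiate~\eqref{eq:split} for $S\cup\{k\}$ with $i,j\in S$. Each decomposition $S=A\sqcup B$ gives two terms, according to which part receives $k$. When the derivative falls on a factor $E$, induction gives the operator $\hbar\partial_\hbar+|A|-1$ on $E_A$, or $\hbar\partial_\hbar+|B|-1$ on $E_B$. When it falls on $\varsigma$, by~\eqref{eq:string} the two terms together replace $\varsigma(\omega_{A,B})$ with
  \[
    (-\xi_B\eta_A+\xi_A\eta_B)\,\varsigma'(\omega_{A,B})=(\hbar\partial_\hbar+1)\,\varsigma(\omega_{A,B}).
  \]
  This proves~\eqref{eq:Edil}. Since $E_{S\cup\{k\}}=\eta_SE_S$ at $\xi_k=\eta_k=0$, dividing by $\eta_S+\eta_k$ lowers the factor $2g+|S|-1$ by one, and we get~\eqref{eq:Kdil}.
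\end{proof}

\subsection{The two relations for the closed formula}
\label{sec:closed}

For stable $(g,n)$ and power series $F_1,\ldots,F_n$ in $x-1$ and $y-1$, set
\[
  \dl F_1,\ldots,F_n\dr_g:=\sum_{r\geq0}\frac1{r!}\,K_{g,n+r}(F_1,\ldots,F_n,\Psi_0,\ldots,\Psi_0)\big|_{x=y=1}.
\]
This sum is finite. Indeed, $\Psi_0$ and $\partial_y\Psi_0$ vanish at $(1,1)$, and at most $2g$ factors are differentiated in $x$. So a non-zero term has $2(r-2g)\leq2g-3+n+r$, that is $r\leq 6g-3+n$. The right-hand side of~\eqref{eq:main} is thus
\[
  \cQ_{g,n}:=\dl\Psi_1,\ldots,\Psi_n\dr_g,
\]
and it is a polynomial in $\bm,a_2,\ldots,a_n,b$.

\begin{prop}
  \label{prop:Qdb}
  The polynomials $\cQ_{g,n}$ satisfy~\eqref{eq:db}.
\end{prop}

\begin{proof}
  Let $\Omega_b:=x^{-2b-1}J(b;xy-1)=y-1-\Psi_0$. By~\eqref{eq:Kdil}, an extra argument $y-1$ multiplies the $r$-th term of $\dl F_1,\ldots,F_n\dr_g$ by $2g-2+n+r$. An extra argument $\Psi_0$ multiplies it by $r$, after a shift of index. Hence
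  \begin{equation}
    \label{eq:Omega}
    \dl F_1,\ldots,F_n,\Omega_b\dr_g=(2g-2+n)\,\dl F_1,\ldots,F_n\dr_g .
  \end{equation}
  For $k\geq1$ we have
  \[
    q^{(b)}_k(1)-q^{(b)}_k(0)=(-1)^k\left(\binom{b+1}k\binom{b-1}k-\binom bk^2\right)=\frac{(-1)^{k-1}}k\binom{b-1}{k-1}\binom b{k-1},
  \]
  so $I(b,1;u)-I(b,0;u)=J(b;u)$. For $\cQ$, the bracket in~\eqref{eq:db} is therefore $\dl\Psi_1,\ldots,\Psi_n,\Omega_{a_{n+1}}\dr_g$. Now $\partial a_1/\partial a_{n+1}=-1$ on the right-hand side of~\eqref{eq:db}, and $\partial a_1/\partial b=2g-2+n$ on the left-hand side. By~\eqref{eq:Omega}, both sides equal
  \[
    (2g-2+n)\,\dl\partial_{a_1}\Psi_1,\Psi_2,\ldots,\Psi_n\dr_g-\dl\Psi_1,\ldots,\Psi_n,\partial_b\Omega_b\dr_g. \qedhere
  \]
\end{proof}

In the rest of this subsection $b=0$, so that $\Psi_0=x^{-1}-1$. For $F_1,\ldots,F_n\in\Q[x^{\pm1},y]$, set
\[
  \langle F_1,\ldots,F_n\rangle_g:=[x^{-1}y^0]\sum_{r\geq0}\frac1{r!}\,K_{g,n+r}(F_1,\ldots,F_n,x^{-1},\ldots,x^{-1}).
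\]
The sum is finite, because the order of derivation in $y$ grows with $r$. The sum of all the $\xi_i$ acts as a total derivative, which $[x^{-1}]$ annihilates. So we may compute with symbols modulo this sum, and $\langle\cdots\rangle_g$ is symmetric in its arguments.

\begin{lem}
  \label{lem:res}
  Let $b=0$ and $m_i+a_i\in\Z_{\geq0}$ for all $i$. Then $\langle\Psi_1,\ldots,\Psi_n\rangle_g$ equals $\cQ_{g,n}$ if $\sum_ia_i=-1$, and vanishes otherwise.
\end{lem}

\begin{proof}
  By~\eqref{eq:q}, $\Psi_i\in\Q[x^{\pm1},y]$. By~\eqref{eq:string}, an extra argument equal to $1$ acts as $\partial_y$. Replacing $x^{-1}$ by $x^{-1}-1$ in the sum over $r$ thus acts as $e^{-\partial_y}$. So $\cQ_{g,n}$ is the value at $x=1$, $y=0$ of the sum in the definition of $\langle\Psi_1,\ldots,\Psi_n\rangle_g$. Give weight $1$ to $x$ and $-1$ to $y$. Then $\Psi_i$ is homogeneous of weight $-2a_i-1$, and $K_{g,N}$ adds weight $N-3$. At $y=0$ the sum is therefore a multiple of $x^{-2\sum_ia_i-3}$, and both claims follow.
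\end{proof}

The symbol $\varsigma(\xi\eta)/\xi$ of~\eqref{eq:string}, with $\xi$ acting as $\partial_x$, sends $x^{\ell-1}$ to
\begin{equation}
  \label{eq:D}
  D_\ell(x,\eta):=\frac1\hbar\int_{x-\hbar\eta/2}^{x+\hbar\eta/2}t^{\ell-1}\,dt ,
\end{equation}
which we view as a power series in $\eta$ without constant term.

\begin{prop}
  \label{prop:Qtransfer}
  The polynomials $\cQ_{g,n}$ satisfy~\eqref{eq:transfer} whenever $a_k>-m_k$ for all $k$.
\end{prop}

\begin{proof}
  For $k\geq1$ we have $q^{(a)}_k+\frac{2a}kq^{(a-1)}_{k-1}=q^{(a-1)}_k+q^{(a-1)}_{k-1}$, as is seen upon dividing by $q^{(a-1)}_{k-1}$. This means that
  \[
    I(a,m;u)+2a\int_0^uI(a-1,m;t)\,dt=(1+u)\,I(a-1,m;u).
  \]
  Hence the Laurent polynomial $G_i:=x^{-2a_i}\int_0^{xy-1}I(a_i-1,m_i;t)\,dt$ satisfies $\partial_xG_i=\Psi_i$. Also $\partial_yG_i$ is $\Psi_i$ with $a_i$ lowered by one, and $G_i(x,1/x)=0$. Define $G_j$ likewise.

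  For $A\sqcup B$ as in~\eqref{eq:transfer}, set
  \[
    X_A:=\sum_{r\geq0}\frac1{r!}\,(\eta_iE_{|A|+r})\big(G_i,(\Psi_k)_{k\in A\setminus\{i\}},x^{-1},\ldots,x^{-1}\big),
  \]
  where $\eta_i$ is the variable attached to $G_i$. Define $X_B$ in the same way from $G_j$. Both belong to $\Q[x^{\pm1},y,\hbar^2]$.

  By Lemma~\ref{lem:res}, the left-hand side of~\eqref{eq:transfer} for $\cQ$ is $\langle\partial_yG_i,\partial_xG_j,\ldots\rangle_g-\langle\partial_xG_i,\partial_yG_j,\ldots\rangle_g$. This amounts to taking $G_i$ and $G_j$ as arguments and multiplying the kernels by $-\omega_{i,j}$. By~\eqref{eq:split}, it equals
  \begin{equation}
    \label{eq:lhs}
    [\hbar^{2g}x^{-1}y^0]\sum_{A,B}\frac{\varsigma\big(\xi_2(\eta_1+\eta_2)\big)}{\eta_1+\eta_2}\,(X_A,X_B).
  \end{equation}

  We turn to the right-hand side, and put $\ell_c=2\nu_c$. Since $I(\pm m,m;u)=1$, a face with parameters $(|\nu_c|,-\nu_c)$ has $\Psi=x^{\ell_c-1}$. By Lemma~\ref{lem:res} and~\eqref{eq:string}, the first factor $\cQ$ equals
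  \begin{equation}
    \label{eq:factor}
    [\hbar^{2g'}x^{-1}y^0]\ \frac1\eta\prod_{c=1}^hD_{\ell_c}(x,\eta)\ X_A(x,y),\qquad \eta=\partial_y .
  \end{equation}
  The second factor is the analogous expression with $-\ell_c$ and $X_B(x',y')$, where $\eta'=\partial_{y'}$. The constraint $\sum_c\nu_c=a_A$ may be dropped, by Lemma~\ref{lem:res}. The unstable terms may be included: for $g'=0$, $A=\{i\}$ and $h=1$, the expression~\eqref{eq:factor} vanishes, because
  \[
    [\hbar^0y^0]X_{\{i\}}=\sum_r\frac{x^{-r}}{r!}\,\partial_y^rG_i(x,0)=G_i(x,1/x)=0 .
  \]
  With $x_\pm=x\pm\hbar\eta/2$ and $x'_\pm=x'\pm\hbar\eta'/2$, we have
  \[
    \hbar^2\sum_{\ell\geq1}\ell\,D_\ell(x,\eta)D_{-\ell}(x',\eta')=\log\frac{(x'_+-x_+)(x'_--x_-)}{(x'_--x_+)(x'_+-x_-)},
  \]
  expanded for $|x|<|x'|$. Exponentiating, we find that the terms with positive $\ell_c$ give the kernel
  \begin{equation}
    \label{eq:ope}
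    \frac1{\eta\eta'}\sum_{h\geq1}\frac{\hbar^{2h-2}}{h!}\Big(\sum_{\ell\geq1}\ell\,D_\ell(x,\eta)D_{-\ell}(x',\eta')\Big)^h
    =\sum_{p\geq0}\frac{\big(\hbar(\eta+\eta')/2\big)^{2p}}{(x'-x)^{2p+2}} .
  \end{equation}
  By symmetry, the terms with negative $\ell_c$, with their sign $(-1)^{h-1}$, give minus the same kernel expanded for $|x'|<|x|$. For a Laurent polynomial $X$, the coefficients of $1/x'$ in the two expansions of $X(x')(x'-x)^{-2p-2}$ differ by the residue at $x'=x$, which is $X^{(2p+1)}(x)/(2p+1)!$. Summing over $p$, we recover~\eqref{eq:lhs}.
\end{proof}

\subsection{The final result}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Set $\Delta^\epsilon_{g,n}:=\cP^\epsilon_{g,n}-\cQ_{g,n}$. By Proposition~\ref{prop:graph} and Corollary~\ref{cor:P}, formula~\eqref{eq:main} will follow if all these polynomials vanish.

  We first show that they vanish at $b=0$, by induction on $2g-2+n$. The right-hand side of~\eqref{eq:transfer} only involves smaller values of $2g-2+n$. By Propositions~\ref{prop:transfer} and~\ref{prop:Qtransfer}, we get $\Delta^\epsilon_{g,n}(\bm;\ba-\be_i)=\Delta^\epsilon_{g,n}(\bm;\ba-\be_j)$ on a Zariski dense set of parameters. So $\Delta^\epsilon_{g,n}|_{b=0}$ does not depend on $\ba$. By Proposition~\ref{prop:base} below, it vanishes for one choice of $\ba$ whenever $m_1>m_2+\cdots+m_n$. Hence it is zero.

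  Suppose now that all the $\Delta^\epsilon_{g,n}$ are divisible by $b^t$, for some $t\geq1$. They satisfy~\eqref{eq:db}, by Propositions~\ref{prop:db} and~\ref{prop:Qdb}, so their derivatives in $b$ are divisible by $b^t$ too. Hence they are all divisible by $b^{t+1}$. It follows that they vanish.

  The symmetry and the evenness are visible on~\eqref{eq:F}, and the degree is at most $6g-6+2n$ by Corollary~\ref{cor:P}. For $b=0$, $\ba=(-1,0,\ldots,0)$ and integer $m_i$, we have $s(W)\leq0$ for all $W$. Only the graph without edges then contributes to~\eqref{eq:F}. So the polynomial specializes to $N_{g,n}$, and its degree is exactly $6g-6+2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
  For $g=0$ there is no derivative in $x$. Set $x=1$ and $y=1+u$, and write $\Pi=\prod_iI(a_i,m_i;u)$ and $J=J(b;u)$. Then~\eqref{eq:main} becomes
  \begin{align*}
    \sum_{r\geq0}\frac1{r!}\,\partial_u^{n+r-3}\big((u-J)^r\,\Pi\big)\Big|_{u=0}
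    &=\sum_{r\geq0}\frac{(n+r-3)!}{r!}\,[u^{n-3}]\Big(1-\frac Ju\Big)^r\Pi\\
    &=(n-3)!\,[u^{n-3}]\Big(\frac uJ\Big)^{n-2}\Pi .
  \end{align*}
  Expanding $\Pi$ gives~\eqref{eq:planar}.
\end{proof}

\paragraph{Particular cases.}
The first non-constant polynomials are
\begin{align*}
  \cN_{0,4}^{(b;\ba)}&=\sum_{i=1}^4(m_i^2-a_i^2)+b(b-1),\qquad\qquad \cN_{1,1}^{(b;\ba)}=\frac{m_1^2-1}{12},\\
  \cN_{1,2}^{(b;\ba)}&=\frac{(m_1^2+m_2^2-1)(m_1^2+m_2^2-2)}{24}-\frac{p(2p+1)}{12}-\binom{b+1}4,
\end{align*}
where $p=(a_1-b)(a_2-b)$.

When $m_i-a_i$ does not depend on $i$, condition~\eqref{eq:irr} can express that the underlying graph is sparse. In the next two instances the count does not depend on the individual face degrees. The maps in them are automatically tight, since deleting a leaf would give a forbidden subgraph.

\begin{prop}
  Let $n\geq3$, $b\geq1$ and $\sum_im_i=(n-2)b-1$. The number of planar maps with labeled faces of degrees $2m_1,\ldots,2m_n$, in which every proper subgraph with $v$ vertices and $e$ edges has $(b-1)e\leq bv$, is $(n-3)!\,\alpha^{(b)}_{0,n-3}$.
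\end{prop}

\begin{proof}
  Take $a_i=m_i$, so that $q^{(a_i)}_k(m_i)=0$ for $k\geq1$. As the whole map has excess $1$, it is irreducible if and only if each subcomplex missing an edge has excess $(b-1)e-bv\leq0$.
\end{proof}

\begin{prop}
  Let $n\geq3$ and $\sum_im_i=2n-3$. The number of planar maps with labeled faces of degrees $2m_1,\ldots,2m_n$, in which every non-empty subgraph with $v$ vertices has at most $2v-1$ edges, is $(3n-6)!/(2n-3)!$.
\end{prop}

\begin{proof}
  Take $b=1$ and $a_i=m_i-1$. Then $J=u$ and $I(a_i,m_i;u)=(1+u)^{2m_i-1}$, so~\eqref{eq:planar} equals $(n-3)!\binom{3n-6}{n-3}$. The excess of a set of cells is $\chi+e-2v$, where $\chi$ is its alternating number of cells, and the whole map has $e=2v-1$. If the map is sparse, each connected proper subcomplex has $\chi\leq1$, hence non-positive excess, so the map is irreducible. Conversely, in an irreducible map each face of a connected subgraph is a disk of positive excess, hence has $e\geq2v$. By subtraction, the subgraph has $e\leq2v-1$.
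\end{proof}

\section{Conclusion}
\label{sec:conc}

We have extended the formula of~\cite{BGM} to one irreducibility parameter per face, to odd degrees and to every genus. Unlike theirs, our proof is not bijective beyond Proposition~\ref{prop:dec}. The factor $q^{(a_i)}_{k}(m_i)$ in~\eqref{eq:planar} still has the form of a count of blossoming vertices, which suggests that their decorated trees should have a version with charges, perhaps related to the trees of~\cite{BF}.

The kernel $K_{g,N}$ is the part of top degree in $\xi$ of the polynomial which gives the integrals of $\psi$-classes over double ramification cycles~\cite{BSSZ}. We identified it through the relation~\eqref{eq:transfer}, and we do not know a geometric reason for its appearance. It would also be interesting to find for which unbalanced charges the sum~\eqref{eq:F} has a closed form.

\appendix

\section{Maps whose edges are all incident to one face}
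\label{app:base}

\begin{prop}
  \label{prop:base}
  Formula~\eqref{eq:main} holds for $b=0$, $a_i=-m_i$ for $i\geq2$, and $a_1=m_2+\cdots+m_n-1$, whenever $m_1>m_2+\cdots+m_n$.
\end{prop}

\begin{proof}
  Write $a=a_1$ and $p=m_1-a-1$. We first identify the maps. Suppose that $t$ edges have no side in face $1$. Counting sides shows that $p+t$ edges have both sides in it. Together with face $1$ they form a region of excess $1-t$, so irreducibility forces $t=0$. Conversely, let $t=0$. A region $R$ with an edge then contains face $1$ and has at most $p+\sum_{i\in R,\,i\geq2}2m_i$ edges, so $\delta(R)\geq1$. We must therefore count the tight maps of genus $g$ whose edges are all incident to face $1$.

  Fix $m_2,\ldots,m_n$. Let $T(m)$ be the number of these maps when face $1$ has degree $2m$, and let $\tilde T(m)$ be their number when leaves are allowed. Here $m>0$ ranges over $a+1,a+2,\ldots$, and any term with $m=0$ below is zero. Leaves can only occur in face $1$, and there are $\frac mM\binom{2M}{M-m}$ ways to attach plane trees with $M-m$ edges in total to $2m$ corners. So
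  \begin{equation}
    \label{eq:prune}
    \tilde T(M)=\sum_{m=a+1}^M\frac mM\binom{2M}{M-m}T(m).
  \end{equation}
  This system is unitriangular. It suffices to show that $\cQ_{g,n}$, as a function of $m=m_1$, solves it.

  \emph{Computation of $\tilde T$.} Let $\pi\in\mathfrak S_d$ have cycle lengths $\lambda_1,\lambda_2,\ldots$, and let $\kappa$ denote the number of cycles. We use the classical formula (see~\cite{Zagier})
  \begin{equation}
    \label{eq:zagier}
    \frac1{(d-1)!}\sum_{d\text{-cycles } c}t^{\kappa(c\pi)}=[w^{d+1}]\left(\frac{1+w/2}{1-w/2}\right)^t\prod_j\left((1+w/2)^{\lambda_j}-(1-w/2)^{\lambda_j}\right).
  \end{equation}
  Let us recall its proof, for $t$ a positive integer. Expand $t^{\kappa}$ in irreducible characters. Only the hook characters $\chi_k$ of shape $(d-k,1^k)$ survive the average over $c$, which equals $\sum_k(-1)^k\chi_k(\pi)\binom{t+d-1-k}d$. Since $\sum_k(-z)^k\chi_k(\pi)=\prod_j(1-z^{\lambda_j})/(1-z)$, this is the residue at $0$ of $z^{-t}(1-z)^{-d-2}\prod_j(1-z^{\lambda_j})\,dz$. The only other pole is $z=1$, where we substitute $z=\frac{1-w/2}{1+w/2}$.

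  A map counted by $\tilde T(M)$ has $e=M+a+1$ edges, of which $P=M-a-1$ have both sides in face $1$. It is encoded by two permutations of the $2M$ sides of face $1$. One is the cycle $c$ of its contour. The other, $\pi$, has one $2$-cycle for each of these $P$ edges and one labeled $2m_i$-cycle for each face $i\geq2$. The vertices are the cycles of $c\pi$, and there must be $v=2-2g-n+e$ of them. Fix $\pi$ and divide~\eqref{eq:zagier} by the order $2^PP!\prod_{i\geq2}2m_i$ of its symmetry group. We get
  \begin{equation}
    \label{eq:Ttilde}
    \tilde T(M)=\frac{(2M-1)!}{P!}\,[t^vw^{e+1}]\left(\frac{1+w/2}{1-w/2}\right)^t\prod_{i\geq2}\frac{(1+w/2)^{2m_i}-(1-w/2)^{2m_i}}{2m_i}.
  \end{equation}

  \emph{Computation of $\cQ_{g,n}$.} For $i\geq2$ we have $\Psi_i=x^{2m_i-1}$. By~\eqref{eq:string}, \eqref{eq:D} and the proof of Lemma~\ref{lem:res}, we have $\cQ_{g,n}=\Lambda\big(I(a,m;y-1)\big)$, where $\Lambda$ is the linear form
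  \[
    \Lambda(f):=[\hbar^{2g}]\ \frac1{\eta^2}\left(\frac{1+\hbar\eta/2}{1-\hbar\eta/2}\right)^{1/\hbar}\prod_{i\geq2}D_{2m_i}(1,\eta)\ f(y)\,\bigg|_{y=0},\qquad\eta=\partial_y .
  \]
  Setting $w=\hbar\eta$ and $t=1/\hbar$ in~\eqref{eq:Ttilde} gives $\tilde T(M)=\binom{2M-1}{M+a}\Lambda(y^{M+a})$. Hence it remains to prove that
  \[
    \sum_{m=a+1}^M\frac mM\binom{2M}{M-m}I(a,m;u)=\binom{2M-1}{M+a}(1+u)^{M+a}.
  \]
  With the convention $1/j!=0$ for $j<0$, the coefficient of $u^k$ in this identity reads
  \begin{equation}
    \label{eq:S}
    S(M,k):=\sum_{m\geq a+1}\frac{2m\,q^{(a)}_k(m)}{(M-m)!\,(M+m)!}=\frac1{(M-a-1)!\,k!\,(M+a-k)!}.
  \end{equation}
  Both sides vanish for $M=a$ and for $M=0$. For $k=0$ the sum telescopes, its general term being $\frac1{(M-m)!(M+m-1)!}-\frac1{(M-m-1)!(M+m)!}$. From $(k+1)^2q^{(a)}_{k+1}(m)=(m^2-(a-k)^2)\,q^{(a)}_k(m)$ we get
  \[
    (k+1)^2S(M,k+1)=\big(M^2-(a-k)^2\big)S(M,k)-S(M-1,k).
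  \]
  The right-hand side of~\eqref{eq:S} satisfies the same recurrence, which ends the proof.
\end{proof}

\section{Compatibility with $2b$-irreducibility}
\label{app:compat}

\begin{prop}
  Let $b\geq1$, $m_1\geq b+1$, $m_2,\ldots,m_n\geq b$ and $\ba=(-b-1,b,\ldots,b)$. A planar map with these face degrees is $(b;\ba)$-irreducible if and only if it is $2b$-irreducible.
\end{prop}

\begin{proof}
  Assume~\eqref{eq:irr}, and apply it to the side of a cycle which does not contain face $1$. We find that the cycle has length at least $2b$. In case of equality that side contains no edge, so it is a face.

  Conversely, assume that the map is $2b$-irreducible. The excess is additive over connected components. It is non-negative for a single face and equals $1$ for the whole sphere. So let $R$ be a connected proper region containing an edge; it has $\chi(R)\leq1$. If $R$ contains face $1$, the right-hand side of~\eqref{eq:irr} is negative. Otherwise it is at most $b$. The edges with exactly one side in a face of $R$ form a non-empty subgraph with even degrees, which contains a cycle $\gamma$. Hence $|\partial R|\geq|\gamma|\geq2b$. If both were equalities, $R$ would contain all faces and edges on one side of $\gamma$. That side contains an edge, and the other side contains face $1$, of degree larger than $2b$. So $\gamma$ would be a cycle of length $2b$ bounding no face, a contradiction.
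\end{proof}

\end{document}
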